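\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\gd}{gd}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Extensions between arbitrary simple modules]{Extensions between arbitrary simple modules\\ over Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary graph and $K$ a field. We give a projective resolution of every simple module over the Leavitt path algebra $L_K(E)$, and use it to study $\Ext^1(S,T)$ for simple modules $S,T$ which need not be Chen modules. If $S$ is finitely presented, the dimension of this space is given by an Euler form, except for one explicitly described class of pairs. Suppose that each vertex emits countably many edges. Then every value left open by this exception is attained, and if $S$ is not finitely presented the dimension is $0$ or $|K|^{\aleph_0}$, according to a criterion which we give. For arbitrary $E$ we determine $\Ext^1$ between any two Chen modules, and we find all simple modules which have a nontrivial self-extension.
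\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L_K(E)$ of a directed graph $E$ over a field $K$ was introduced in \cite{AAP1} and \cite{AMP}. Its best understood simple modules are built from paths. Chen \cite{C} attached one to each infinite path and to each sink, and variants attached to infinite emitters and to irreducible polynomials were found in \cite{AR}, \cite{R} and \cite{AN}. We call all of these \emph{Chen modules}. For a finite graph they account for all simple modules only when distinct cycles are disjoint \cite{AR}.

Abrams, Mantese and Tonolo \cite{AMT} studied $\Ext^1(S,T)$ when $E$ is finite and $S,T$ are among Chen's original modules. They found its dimension when $S$ comes from a closed path. When $S$ comes from an irrational path, they decided when the space vanishes and showed that it is otherwise infinite dimensional. Ko\c{c} and \"Ozayd\i n \cite{KO} treated the simple modules over Leavitt path algebras of finite Gelfand--Kirillov dimension. Recently Mantese and Tonolo \cite{MT} allowed an arbitrary graph, with $S$ and $T$ both attached to cycles and irreducible polynomials. In each of these results both modules are Chen modules.

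Here the graph and the two simple modules are arbitrary. In Section~\ref{ResSection} we construct a projective resolution of every simple module. In Section~\ref{ExtSection} we show that, for $S$ finitely presented and not projective,
\[
\dim\Ext^1(S,T)=\dim\Hom(S,T)+\chi(S,T),
\]
where $\chi$ is an explicit Euler form, unless the pair $(S,T)$ is \emph{exceptional} (Theorem~\ref{Type2}). Modules $S$ which are not finitely presented are treated in Theorem~\ref{Type3}. For a finite graph that theorem says that the dimension is $|K|^{\aleph_0}$ if every vertex which annihilates $T$ annihilates $S$, and is $0$ otherwise. For arbitrary graphs we deduce a description of $\Ext^1$ for all pairs of Chen modules (Corollary~\ref{ChenCor}), and of all simple modules having self-extensions (Corollary~\ref{SelfCor}).

Each of the two theorems has a hypothesis on $T$, and Section~\ref{SharpSection} shows that neither can be dropped. The cardinality hypothesis of Theorem~\ref{Type3} is automatic for row-countable graphs, and the conclusion can fail at the first excluded cardinal (Example~\ref{Threshold}). In the exceptional situation of Theorem~\ref{Type2}, over any row-countable graph, the dimensions of $\Ext^1(S,T)$ over $\End(S)$ can be prescribed at will for countably many $S$ at once (Theorem~\ref{Realization}). Two matters are left open, both for graphs in which some vertex emits uncountably many edges. For these, Theorem~\ref{Type3} may give only a lower bound, and we do not determine all the values taken on exceptional pairs.

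Several of our tools have antecedents. Proposition~\ref{Standard} adapts the standard resolution of a quiver representation; compare the bimodule resolution of \cite{CLW}. For finite graphs, the description of finitely presented simple modules by finite dimensional quiver representations is due to Ara and Brustenga \cite{AB}; see also \cite{BW} and \cite{Anh}. The bases of Definition~\ref{SchreierDef} are a version of the Schreier bases of Lewin \cite{Le}, which are applied to Leavitt path algebras in \cite{Anh}. The operator $1-\Theta$ below generalizes the equation $(d-1)X=t$ of \cite{AMT}.

\smallskip

We fix notation, referring to \cite{AAS} for background. Let $E=(E^0,E^1,s,r)$ be a graph. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. The graph is \emph{row-countable} if each vertex emits at most countably many edges. Vertices are paths of length $0$, and $v$ \emph{connects to} $w$ if there is a path from $v$ to $w$. The algebra $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e=s(e)\,e\,r(e)$ and $e^*=r(e)\,e^*s(e)$ for $e\in E^1$, subject to
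\[
e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
It is spanned by the elements $\alpha\beta^*$ with $\alpha,\beta$ paths, and is $\Z$-graded with $\deg e=1$ and $\deg e^*=-1$. Modules are left modules with $M=\bigoplus_v vM$. Dimensions and tensor products are over $K$, and $\Hom$, $\End$ and $\Ext$ of $L$-modules are over $L$, unless we indicate otherwise. As in \cite{AMT}, put
\[
U(M)=\{v\in E^0\mid vM\neq0\}.
\]
A path $\alpha$ maps $r(\alpha)M$ injectively into $s(\alpha)M$, so every vertex which connects to $U(M)$ lies in $U(M)$.

A \emph{boundary path} is an infinite path, or a finite path ending at a singular vertex. Two boundary paths are equivalent if they have the form $\alpha z$ and $\beta z$, and $[x]$ denotes the class of $x$. A closed path is \emph{simple} if it is not a proper power. Each class contains a singular vertex, or contains $c^\infty=ccc\cdots$ for a simple closed path $c$, or else consists of \emph{irrational} paths.

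A Chen module of class $[x]$ has the form $M=\bigoplus_{z\in[x]}M_z$ with $M_z\subseteq s(z)M$. An edge $e$ with $r(e)=s(z)$ maps $M_z$ bijectively onto $M_{ez}$, and $e^*M_z=0$ if $z$ does not begin with $e$. The common dimension of the $M_z$ is the \emph{degree} of $M$. If $x$ is finite or irrational, the degree is $1$ and the module is denoted by $V_{[x]}$; it has basis $[x]$. If $x=c^\infty$, then $M_x\cong K[X]/(f)$ for an irreducible $f$ with $f(0)\neq0$, where $X$ acts as $c$. The choice $f=X-1$ gives $V_{[c^\infty]}$. For irrational $x=\beta z$, the rule $\deg(\alpha z)=|\alpha|-|\beta|$ makes $V_{[x]}$ a graded module.

\section{Projective resolutions of simple modules over $L_K(E)$}\label{ResSection}

In this section we divide the simple $L$-modules into three types and resolve each of them. For Chen modules over a finite graph these are the three types of \cite{AMT}.

\begin{definition}
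Let $A\subseteq L$ be the span of the ghost paths $\beta^*$, vertices included. A \emph{ghost submodule} of an $L$-module $M$ is an $A$-submodule. For $M\neq0$, let $\gd(M)$ be the least dimension of a nonzero ghost submodule. Put $M_\fin=\sum_{e\in E^1}eM$. A \emph{core} in $M$ is a finite dimensional ghost submodule contained in $M_\fin$.
\end{definition}

An element $m$ lies in $M_\fin$ exactly when $e^*m=0$ for almost all $e$ and $m=\sum_e ee^*m$. In particular $vM\subseteq M_\fin$ for regular $v$. If a ghost submodule $N$ generates $M$, then $M=\sum_\alpha\alpha N$. Consequently
\begin{equation}\label{long}
\text{for each $m\in M$, we have $\beta^*m\in N$ for all sufficiently long paths $\beta$.}
\end{equation}

\begin{proposition}\label{Standard}
Let $N$ be a ghost submodule which generates $M$. Choose a basis of $N$ such that each basis element $n$ lies in $v_nN$ for some vertex $v_n$, and such that the basis elements in $M_\fin$ span $N\cap M_\fin$. Put
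\[
P=\bigoplus_v Lv\otimes vN,\qquad
R=\bigoplus_{n\in M_\fin}Lv_n\otimes n\ \oplus\bigoplus_{n\notin M_\fin}\ \bigoplus_{s(e)=v_n}Le^*\otimes n\ \subseteq P,
\]
where $n$ runs through the basis. Define $\theta:R\to P$ by $\theta(a\otimes n)=\sum_e ae\otimes e^*n$. Then
\[
0\longrightarrow R\xrightarrow{\ 1-\theta\ }P\longrightarrow M\longrightarrow0
\]
is a projective resolution, the last map being $a\otimes n\mapsto an$.
\end{proposition}

\begin{proof}
Since $Le^*=Lee^*$, the modules $R$ and $P$ are projective. On each summand of $R$ the sum defining $\theta$ is finite and $an=\sum_e aee^*n$, so we have a complex. Grade $P$ by the degree in $L$. Then $R$ is a graded submodule and $\theta$ raises degrees by one, so $1-\theta$ is injective.

In $\overline P=P/(1-\theta)R$ we have $e^*\otimes n=r(e)\otimes e^*n$ for $n\in s(e)N$, and $v\otimes n=\sum_e e\otimes e^*n$ for $n\in vN\cap M_\fin$. By the first relation, each $x\in\overline P$ is a sum of elements $\alpha\otimes n$ with $|\alpha|\le k$, for some $k$. Suppose that $x$ maps to $0$ in $M$. We show that $x=0$ by induction on $k$, and we may assume that $x=vx$ for a vertex $v$. The case $k=0$ is clear. For $k>0$ write $x=v\otimes n+\sum_e ex_e$, where $x_e=r(e)x_e$ involves only paths of length less than $k$. Passing to $M$ shows that $n\in M_\fin$. Hence $x=\sum_e ex'_e$ with $x'_e=r(e)\otimes e^*n+x_e$. Each $x'_e=e^*x$ maps to $0$ in $M$, and so vanishes by induction.
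\end{proof}

Taking $N=M$ recovers the known fact that $\Ext^2$ vanishes over $L$; see \cite{AMP} and \cite{AG}.

\begin{proposition}\label{CoreProp}
Let $S$ be a simple module containing a nonzero core. Then $S$ is finitely presented and not projective. It has a unique minimal nonzero core $N$. This is a simple $A$-module, it determines $S$ up to isomorphism, and $\End(S)=\End_A(N)$. For any module $T$, define
\[
W=\bigoplus_v\Hom_K(vN,vT),\qquad (\Theta\varphi)(n)=\sum_e e\,\varphi(e^*n)\quad(\varphi\in W).
\]
Then $\Hom(S,T)\cong\Ker(1-\Theta)$ and $\Ext^1(S,T)\cong\Coker(1-\Theta)$.
\end{proposition}

\begin{proof}
A ghost submodule of a core is a core, so a minimal nonzero core $N$ is a simple $A$-module. Let $N'$ be another, and $0\neq n'\in N'$. Since $N'\subseteq S_\fin$, there are arbitrarily long $\beta$ with $\beta^*n'\neq0$. By \eqref{long} we get $N\cap N'\neq0$, so $N=N'$.

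Proposition~\ref{Standard} applies with $R=P$. It gives a finite presentation of $S$ which depends only on $N$, and it gives the formulas for $\Hom$ and $\Ext^1$. For $T=Lv$ the operator $\Theta$ raises degrees, so $\Hom(S,Lv)=0$ for all $v$. Thus $S$ is not projective. Endomorphisms of $S$ preserve $N$ by uniqueness. Conversely each $\varphi\in\End_A(N)$ satisfies $\Theta\varphi=\varphi$, and so extends uniquely to $S$.
\end{proof}

We call $N$ \emph{the} core of $S$. For a general simple module we now remove the redundant part of the resolution in Proposition~\ref{Standard}.

\begin{definition}\label{SchreierDef}
Let $S$ be simple, let $0\neq m\in vS$, and put $N=Am$. Well-order $E^1$. Well-order the paths with source $v$ by length and then lexicographically. Let $\B$ be the set of those $\beta$ for which $\beta^*m$ is not in the span of $\{\alpha^*m\mid\alpha<\beta\}$. The elements $\beta^*m$ with $\beta\in\B$ form a basis of $N$. Since $\alpha<\beta$ implies $\alpha e<\beta e$ whenever both are paths, $\B$ is closed under initial segments. The \emph{leading path} of a nonzero element of $N$ is the largest $\beta\in\B$ occurring in it.

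Call $\beta\in\B$ \emph{finitary} if it is the leading path of an element of $N\cap S_\fin$. In this case choose such an element $n_\beta\in r(\beta)N$ with leading coefficient $1$, and put
\[
X_\beta=\{e\mid e^*n_\beta\neq0\},\qquad q_\beta=r(\beta)-\sum_{e\in X_\beta}ee^*.
\]
For the other $\beta\in\B$ put $n_\beta=\beta^*m$ and $X_\beta=s^{-1}(r(\beta))$. We define a family $(u_\lambda)_{\lambda\in\Lambda}$ of nonzero idempotents, consisting of
\begin{itemize}
\item $r(e)$, for each pair $\beta\in\B$, $e\in X_\beta$ with $\beta e\notin\B$;
\item $q_\beta$, for each finitary $\beta\in\B$ with $q_\beta\neq0$.
\end{itemize}
In both cases $\beta$ is called the \emph{base} of the index $\lambda$.
\end{definition}

If $\beta e\in\B$, then $e^*n_\beta$ has leading path $\beta e$ and leading coefficient $1$; in particular $e\in X_\beta$. If $r(\beta)$ is regular then $\beta$ is finitary. For finitary $\beta$, we have $q_\beta=0$ exactly when $X_\beta=s^{-1}(r(\beta))$, and this forces $r(\beta)$ to be regular.

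\begin{theorem}\label{Resolution}
In the notation of Definition~\ref{SchreierDef}, the map $a\mapsto am$ is part of a projective resolution
\[
0\longrightarrow\bigoplus_{\lambda\in\Lambda}Lu_\lambda\longrightarrow Lv\longrightarrow S\longrightarrow0.
\]
\end{theorem}

\begin{proof}
The $n_\beta$ form a basis of $N$. By induction on the leading path, those with $\beta$ finitary span $N\cap S_\fin$. Apply Proposition~\ref{Standard} to this basis. We have
\[
R=\bigoplus_{\beta\in\B}\ \bigoplus_{e\in X_\beta}Le^*\otimes n_\beta\ \oplus\bigoplus_{\beta\text{ finitary}}Lq_\beta\otimes n_\beta .
\]
Let $R'$ be the sum of the summands $Le^*\otimes n_\beta$ with $\beta e\in\B$. Since $Le^*\cong Lr(e)$, we have $R/R'\cong\bigoplus_\lambda Lu_\lambda$. For $\beta e\in\B$ and $a\in Lr(e)$,
\[
(1-\theta)(ae^*\otimes n_\beta)=ae^*\otimes n_\beta-a\otimes e^*n_\beta\ \in\ -a\otimes n_{\beta e}+\sum_{\alpha<\beta e}Lr(\alpha)\otimes n_\alpha .
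\]
Every path of positive length in $\B$ is uniquely of the form $\beta e$. Triangularity with respect to the well-ordering therefore gives $P=(Lv\otimes m)\oplus(1-\theta)R'$. So the kernel of $Lv\to S$ is isomorphic to $R/R'$.
\end{proof}

Write $x_\lambda\in Lv$ for the image of $u_\lambda$. Then for every module $T$,
\begin{equation}\label{extcoker}
\Ext^1(S,T)\cong\Coker\Big(vT\to\prod_{\lambda\in\Lambda}u_\lambda T,\quad t\mapsto(x_\lambda t)_\lambda\Big).
\end{equation}

\begin{theorem}\label{Types}
Every simple module $S$ is of exactly one of the following types.
\begin{enumerate}
\item $S\cong Lu$ for a vertex $u$. These are the projective simple modules.
\item $S$ has a nonzero core. These are the finitely presented simple modules which are not projective.
\item $\Lambda$ is infinite. These are the simple modules which are not finitely presented. They satisfy $\gd(S)\le|\Lambda|$.
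\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that some $\beta\in\B$ is not an initial segment of any base. Then for each $\alpha\in\B$ extending $\beta$, all the paths $\alpha e$ lie in $\B$, and $r(\alpha)$ is regular if $\alpha$ is finitary. So every path extending $\beta$ lies in $\B$. Repeat the construction with $\beta^*m$ in place of $m$. The new set $\B$ consists of all paths with source $r(\beta)$. If such a path $\gamma$ is finitary for $\beta^*m$, then $\beta\gamma$ is finitary for $m$, so $r(\gamma)$ is regular and $q_\gamma=0$. Thus the new index set is empty, and $S\cong Lr(\beta)$.

Suppose now that every $\beta\in\B$ is an initial segment of a base. If $\Lambda$ is infinite, then $\gd(S)\le|\B|\le|\Lambda|$, and $S$ is not finitely presented by Theorem~\ref{Resolution} and Schanuel's lemma. If $\Lambda$ is finite, then $\B$ and all the $X_\beta$ are finite. A path $\beta\in\B$ which is not finitary would then end at a sink, and could not be an initial segment of a base. So all paths in $\B$ are finitary, and $Am$ is a core. The remaining assertions follow from Proposition~\ref{CoreProp}.
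\end{proof}

\begin{example}\label{ChenRes}
Let $S=V_{[x]}$ and $m=x$, where $x=e_1e_2\cdots$ is irrational. Then $\B$ consists of the paths $p_i=e_1\cdots e_i$ for $i\ge0$, and we may take $n_{p_i}=p_i^*x$. The $u_\lambda$ are the nonzero idempotents among $u_i=s(e_i)-e_ie_i^*$, and the corresponding $x_\lambda$ are $u_ip_{i-1}^*$. This extends the resolution in \cite{AMT} to paths through infinite emitters.

If instead $x=w$ is a singular vertex, then $\B=\{w\}$ and $\Lambda=s^{-1}(w)$, with $u_e=r(e)$ and $x_e=e^*$.
\end{example}

\section{Extensions of simple modules}\label{ExtSection}

Throughout this section $S$ and $T$ are simple. If $S$ is of Type (1) then $\Ext^1(S,T)=0$. We treat Type (2) first and then Type (3).

Let $S$ be of Type (2), with core $N$. Put
\[
d_v=\dim vN,\qquad C=\{v\mid d_v\neq0\},\qquad F=\{e\mid e^*N\neq0\}.
\]
We call $C$ the \emph{support} of $N$. The sets $C$ and $F$ are finite, and every vertex of $C$ emits an edge of $F$. Since $N$ is a simple $A$-module, $N=\sum_{e\in F}e^*N$ and the subgraph $(C,F)$ is strongly connected. The set $U(S)$ consists of the vertices which connect to $C$. For $v\in C$, the map
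\[
\pi_v:\bigoplus_{e\in F,\ r(e)=v}s(e)N\to vN,\qquad (n_e)\mapsto\sum_e e^*n_e
\]
is surjective.

\begin{definition}\label{chiDef}
For $v\in C$ put
\[
k_v=\dim\Ker\pi_v=\sum_{e\in F,\ r(e)=v}d_{s(e)}-d_v,\qquad v_F=v-\sum_{e\in F,\ s(e)=v}ee^*.
\]
Define the cardinal
\[
\chi(S,T)=\sum_{v\in C}\big(k_v\dim vT+d_v\dim v_FT\big).
\]
The pair $(S,T)$ is \emph{exceptional} if all of the following hold:
\begin{itemize}
\item[(a)] $U(T)=U(S)$;
\item[(b)] the strongly connected component of $E$ containing $C$ is not a single cycle;
\item[(c)] $\gd(T)$ is infinite;
\item[(d)] $T$ admits no $\Z$-grading making it a graded $L$-module.
\end{itemize}
\end{definition}

The pair is not exceptional if $T$ is finitely presented or is a Chen module, since then (c) or (d) fails. If $E$ is row-finite, $\chi$ is the negative of the usual Euler form of the quiver:
\[
\chi(S,T)=\sum_{w\in E^0}\Big(\sum_{e\in E^1,\ r(e)=w}d_{s(e)}-d_w\Big)\dim wT .
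\]
The coefficients here are nonnegative integers, almost all zero.

\begin{lemma}\label{SixTerm}
Let $W$ and $\Theta$ be as in Proposition~\ref{CoreProp}. Choose linear sections of the $\pi_v$, with components $j_e:r(e)N\to s(e)N$, and define $\Psi:W\to W$ by
\[
(\Psi\varphi)(n)=\sum_{e\in F,\ r(e)=v}e^*\varphi(j_en)\qquad(n\in vN).
\]
Then $\dim\Ker\Psi=\chi(S,T)$, and there is an exact sequence
\[
0\to\Hom(S,T)\to\Ker(1-\Psi)\to\Ker\Psi\to\Ext^1(S,T)\to\Coker(1-\Psi)\to0.
\]
\end{lemma}

\begin{proof}
We have $(\Psi\Theta\varphi)(n)=\sum_e\varphi(e^*j_en)=\varphi(n)$. So $\Psi$ is surjective, $\Ker\Psi\cong\Coker\Theta$, and $1-\Psi=-\Psi(1-\Theta)$. The displayed sequence is the kernel--cokernel sequence of this composite.

For $v\in C$ we have $vT=v_FT\oplus\bigoplus_{e\in F,\,s(e)=v}eT$, and $eT\cong r(e)T$. Collecting edges according to their ranges gives
\[
W\cong\bigoplus_{v\in C}\Hom_K(vN,v_FT)\ \oplus\ \bigoplus_{v\in C}\Hom_K\Big(\bigoplus_{e\in F,\ r(e)=v}s(e)N,\ vT\Big).
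\]
In these coordinates $\Theta\varphi=(0,(\varphi\pi_v)_v)$. Hence $\dim\Coker\Theta=\chi(S,T)$.
\end{proof}

\begin{theorem}[Type (2)]\label{Type2}
Let $E$ be any graph, $S$ a simple module of Type (2), and $T$ any simple module. Then
\[
\dim\Ext^1(S,T)\le\dim\Hom(S,T)+\chi(S,T),
\]
with equality whenever $(S,T)$ is not exceptional.
\end{theorem}

\begin{proof}
Put $\varepsilon=\sum_{v\in C}v$.

(Case 1.) Suppose that $T$ has a nonzero ghost submodule $N'$ with $\varepsilon N'$ finite dimensional. The finite dimensional subspace $W'=\bigoplus_v\Hom_K(vN,vN')$ of $W$ is stable under $\Psi$. The values of $\Psi^k\varphi$ lie in $\sum_{|\beta|=k}\beta^*\varphi(N)$, so $\Psi$ is locally nilpotent on $W/W'$ by \eqref{long}. Thus $1-\Psi$ is bijective on $W/W'$. Its kernel and cokernel may therefore be computed on $W'$, and they have the same finite dimension. Equality follows from Lemma~\ref{SixTerm}.

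(Case 2.) Suppose that there is no such $N'$. Then (c) holds, so $\Hom(S,T)=0$. The spaces $vT$ for $v\in C$ have a common infinite dimension $\tau$, and $\dim W=\tau$. Every $u\in U(T)$ connects to $C$, since otherwise $\varepsilon At=0$ for $t\in uT$. Hence (a) holds, and $\dim uT\ge\tau$ for all $u\in U(T)$. We claim that (b) holds and that $\chi(S,T)=\tau$. Clearly $\chi(S,T)\le\tau$.

We have $\sum_v k_v=\sum_v d_v(|F\cap s^{-1}(v)|-1)$. If some vertex emits two edges of $F$, then some $k_v$ is positive and the claim follows. So assume that $(C,F)$ is a cycle.

Suppose that $0\neq t\in v_FT$ for some $v\in C$. Since $Kt$ is not a ghost submodule, $g^*t\neq0$ for some edge $g$. Necessarily $s(g)=v$ and $g\notin F$. As $r(g)\in U(T)$, this vertex connects to $C$, which gives (b). Also $v_FT$ contains $gT$, which has dimension at least $\tau$. This proves the claim in this situation.

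It remains to rule out that $v_FT=0$ for all $v\in C$. In that event $g$ and $g^*$ annihilate $T$ for each $g\notin F$ with $s(g)\in C$, and $ee^*$ acts as $s(e)$ for each $e\in F$. Let $c$ be the cycle, based at $v\in C$. Then $vLv$ acts on $vT$ through the mutually inverse operators $c$ and $c^*$. So $vT$ is a simple $K[X,X^{-1}]$-module, and is finite dimensional. This contradiction proves the claim.

Now $\dim\Ext^1(S,T)\le\dim W=\chi(S,T)$. If $(S,T)$ is not exceptional, then $T$ can be graded. The operator $\Psi$ lowers degrees, so $1-\Psi$ is injective. By Lemma~\ref{SixTerm}, $\Ker\Psi$ embeds in $\Ext^1(S,T)$, and equality follows.
\end{proof}

We turn to Type (3). Let $J=J(T)$ be the largest graded ideal of $L$ which annihilates $T$, and put $\overline L=L/J$. We use two standard facts about graded ideals \cite[Sections 2.4 and 2.5]{AAS}. First, $J$ has local units. Second, $\overline L\cong L_K(\overline E)$ for the following graph $\overline E$. Delete from $E$ the vertices in $J$ and the edges ending at them. Then, for certain infinite emitters $v$, add a sink $v'$, together with an edge $e'$ from $s(e)$ to $v'$ for each edge $e$ ending at $v$. The quotient map is given by
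\[
v\mapsto v+v',\qquad e\mapsto e+e',\qquad e^*\mapsto e^*+e'^*,
\]
where absent symbols are read as $0$. In particular, a ghost submodule over $\overline E$ is a ghost submodule over $E$. A core over $\overline E$ is annihilated by the sinks $v'$ and by the $e'^*$, so it is also a core over $E$.

In the notation of Theorem~\ref{Resolution}, put
\[
\Lambda_T=\{\lambda\in\Lambda\mid u_\lambda T\neq0\},\qquad\kappa(S,T)=|\Lambda_T|.
\]

\begin{lemma}\label{Quotient}
We have $\Ext^1_L(S,T)\cong\Ext^1_{\overline L}(S/JS,T)$. If $S$ is not of Type (2), then $\kappa(S,T)$ is finite if and only if $S/JS$ is a projective $\overline L$-module (possibly zero). When $\kappa(S,T)$ is infinite, it is independent of all choices and $\gd(S)\le\kappa(S,T)$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $Lv\to S$. As $J$ has local units, $I\cap Jv=JI$. Each $u_\lambda$ is homogeneous, so it lies in $J$ exactly when it annihilates $T$. Reduction modulo $J$ therefore gives a projective resolution
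\[
0\longrightarrow\bigoplus_{\lambda\in\Lambda_T}\overline Lu_\lambda\longrightarrow\overline Lv\longrightarrow S/JS\longrightarrow0
\]
over $\overline L$, in which every summand on the left is nonzero. The first assertion follows, because $JT=0$.

We also see that $\kappa(S,T)$ is finite exactly when $S/JS$ is finitely presented over $\overline L$. The module $S/JS$ is $0$ or $S$. If $S$ has no nonzero core over $E$, then $S/JS$ has none over $\overline E$. So the second assertion follows from Theorem~\ref{Types}.

If $\kappa(S,T)$ is infinite, then $JS=0$ and $S$ is of Type (3) over $\overline E$. By Schanuel's lemma, any index set provided by Theorem~\ref{Resolution} over $\overline E$ has cardinality $\kappa(S,T)$. Theorem~\ref{Types} now gives the bound on $\gd(S)$.
\end{proof}

\begin{theorem}[Type (3)]\label{Type3}
Let $E$ be any graph, $S$ a simple module of Type (3), and $T$ any simple module. Put $\kappa=\kappa(S,T)$.
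\begin{enumerate}
\item If $\kappa$ is finite, then $\Ext^1(S,T)=0$.
\item If $\kappa$ is infinite and $\gd(T)<|K|^\kappa$, then $\dim\Ext^1(S,T)\ge|K|^\kappa$. Equality holds if moreover $\dim uT\le|K|^\kappa$ for every vertex $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{Quotient}. For (2) we use \eqref{extcoker}. The space $vT$ may be too large for a direct comparison of dimensions, so we first pass to a smaller quotient.

For a set $G$ of edges, let $L_G$ be the subalgebra of $L$ generated by $E^0\cup G\cup G^*$. Call a path, possibly of length $0$, a $G$-path if all its edges lie in $G$. Then
\[
T_G=\sum_{\alpha\text{ a $G$-path}}\ \sum_{g\notin G}\alpha gT
\]
is an $L_G$-submodule of $T$ contained in $T_\fin$. So if $t\in T_G$, then $\beta^*t\in T_\fin$ for every $G$-path $\beta$. Moreover $\beta^*t=0$ for all sufficiently long $G$-paths $\beta$.

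Now let $0\neq t\in T$. Either $\beta^*t\notin T_\fin$ for some path $\beta$, or, by induction on the length, there is a path $\beta$ of each length with $\beta^*t\neq0$. In either case there is a countable set of edges such that $t\notin T_G$ for every $G$ containing that set.

Choose $0\neq t_\lambda\in u_\lambda T$ for each $\lambda\in\Lambda_T$. By the preceding paragraph there is a set $G$ with $|G|\le\kappa$ such that $x_\lambda,u_\lambda\in L_G$ and $t_\lambda\notin T_G$ for all $\lambda\in\Lambda_T$. Put $Q=T/T_G$. By \eqref{extcoker}, $\Ext^1(S,T)$ maps onto the cokernel of
\[
vQ\longrightarrow\prod_{\lambda\in\Lambda_T}u_\lambda Q .
\]
Every factor is nonzero. The Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{J} states that $\dim K^\kappa=|K|^\kappa$, so the product has dimension at least $|K|^\kappa$.

On the other hand, let $N'$ be a nonzero ghost submodule of $T$ of dimension $\gd(T)$. Then $Q$ is spanned by the images of the spaces $\alpha N'$ with $\alpha$ a $G$-path. Hence $\dim Q\le\kappa\cdot\gd(T)<|K|^\kappa$, and the lower bound follows. Under the additional hypothesis, $\prod_\lambda u_\lambda T$ has cardinality at most $(|K|^\kappa)^\kappa=|K|^\kappa$, which gives equality.
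\end{proof}

\begin{corollary}\label{Countable}
Let $E$ be row-countable, let $S$ be a simple module which is not finitely presented, and let $T$ be any simple module. Put $J=J(T)$. Then
\[
\dim\Ext^1(S,T)=\begin{cases}0&\text{if $S/JS$ is projective over $L/J$,}\\ |K|^{\aleph_0}&\text{otherwise.}\end{cases}
\]
If $E$ is finite, the second case occurs if and only if $U(S)\subseteq U(T)$.
\end{corollary}

\begin{proof}
Only countably many paths start at each vertex. So $|\Lambda|$, $\gd(T)$ and all the $\dim uT$ are countable, and the formula follows from Lemma~\ref{Quotient} and Theorem~\ref{Type3}.

Let $E$ be finite. Then $J$ is generated by $E^0\setminus U(T)$, so $S/JS\neq0$ exactly when $U(S)\subseteq U(T)$. It remains to check that a simple projective $\overline L$-module has the form $Lw$ for a sink $w$ of $E$, and so cannot be $S$. Such a module is $\overline Lu$ for a vertex $u$. By \cite[Theorem 4.12]{AMMS}, $u$ is a line point, so in the finite graph $\overline E$ it connects to a sink $w$, and $w\overline Lu\neq0$. The vertex $w$ is a sink of $E$, because a regular vertex in $U(T)$ emits an edge into $U(T)$. As $Lw$ is simple, $\overline Lu\cong Lw$.
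\end{proof}

The next result extends \cite[Proposition 3.13 and Theorem 3.21]{AMT}, and the dimension computations of \cite{MT}, to all Chen modules over all graphs.

\begin{corollary}\label{ChenCor}
Let $E$ be any graph. Let $S$ and $T$ be Chen modules of classes $[x]$ and $[y]$, and of degrees $a$ and $b$.
\begin{enumerate}
\item Let $x=c^\infty$ with $c$ a simple closed path. Let $\ell$ be the number of $z\in[y]$ which have source $s(c)$ and do not begin with $c$. Then $\dim\Ext^1(S,T)$ is $ab\ell+a$ if $S\cong T$, and is $ab\ell$ otherwise.
\item If $x=e_1e_2\cdots$ is irrational, let $Y_i$ ($i\ge1$) be the set of $z\in[y]$ which have source $s(e_i)$ and do not begin with $e_i$. If $x$ is a singular vertex, let $Y_i$ ($i\in s^{-1}(x)$) be the set of $z\in[y]$ with source $r(i)$. In both cases
\[
\Ext^1(S,T)\cong\prod_i T^{(i)}\Big/\bigoplus_i T^{(i)},\qquad\text{where }T^{(i)}=\bigoplus_{z\in Y_i}T_z .
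\]
This is nonzero if and only if infinitely many $Y_i$ are nonempty.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $c=e_1\cdots e_n$, and let $c_i$ be the rotation of $c$ beginning with $e_i$. The $c_i$ are distinct. Put $N_i=S_{c_i^\infty}$. Then $c_i^*$ acts irreducibly on $N_i$ and annihilates $N_j$ for $j\neq i$, while $e_i^*$ maps $N_i$ bijectively onto $N_{i+1}$. So $\bigoplus_iN_i$ is the core of $S$, and $\dim\End(S)=a$. Moreover
\[
\Coker\Theta=\bigoplus_i\Hom_K(N_i,\ s(e_i)T/e_iT).
\]
Sorting the paths counted by $\ell$ according to the place where they stop following $c$, we see that this space has dimension $ab\ell$. Now apply Theorem~\ref{Type2}.

(2) Use Example~\ref{ChenRes} and \eqref{extcoker}, noting that $u_iT=T^{(i)}$. Let $z\in[y]$ have source $s(x)$. If $z=x$, then $T_z$ is sent to $0$. Otherwise $z$ departs from $x$ at exactly one index $i$, and $T_z$ is sent bijectively onto a summand $T_{z'}$ of the factor $T^{(i)}$. Every summand of every factor arises in this way. So the image in \eqref{extcoker} is $\bigoplus_iT^{(i)}$.
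\end{proof}

\begin{corollary}\label{SelfCor}
Let $E$ be any graph and $S$ any simple module. The following are equivalent:
\begin{enumerate}
\item $S$ is not projective over $L/J(S)$;
\item $\Ext^1(S,S)\neq0$;
\item for every $n\ge1$ there is a uniserial module of length $n$ with all composition factors isomorphic to $S$.
\end{enumerate}
For finite $E$, these conditions hold unless $S\cong Lw$ for a sink $w$.
\end{corollary}

\begin{proof}
The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from Lemma~\ref{Quotient}. Assume (1). If $S$ is of Type (2), then $(S,S)$ is not exceptional, and Theorem~\ref{Type2} gives (2). Otherwise Lemma~\ref{Quotient} shows that $\kappa=\kappa(S,S)$ is infinite and $\gd(S)\le\kappa<|K|^\kappa$. Then Theorem~\ref{Type3} gives (2).

For (2)$\Rightarrow$(3) we argue as in \cite[Corollary 3.25]{AMT}. Let $M$ be uniserial of finite length with $M/\Rad M\cong S$. Since $\Ext^2$ vanishes, there is an extension $0\to M\to M'\to S\to0$ which does not split modulo $\Rad M$. If a submodule $X$ of $M'$ is not contained in $M$, then $X\cap M\not\subseteq\Rad M$, and so $X=M'$. Thus $M'$ is uniserial, and (3) follows by induction. The last assertion follows from the proof of Corollary~\ref{Countable}.
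\end{proof}

\section{Simple modules with prescribed extensions}\label{SharpSection}

We now show that the hypotheses on $T$ in Theorems~\ref{Type2} and~\ref{Type3} are needed. We begin with the strict inequality $\gd(T)<|K|^\kappa$.

\begin{example}\label{Threshold}
Let $E$ have two vertices $v$ and $w$, edges $e_i$ ($i\in\N$) from $v$ to $w$, and a set $G$ of $|K|^{\aleph_0}$ edges from $w$ to $v$. Define an increasing chain of vector spaces by
\[
X_0=0,\qquad X_{\sigma+1}=Ky\oplus\bigoplus_{g\in G}X_\sigma^{\N},
\]
taking unions at limit ordinals. Put $X=\bigcup_{\sigma<\omega_1}X_\sigma$. Then $|X|=|K|^{\aleph_0}$. Every sequence in $X$ lies in some $X_\sigma$, so $X=Ky\oplus\bigoplus_gX^\N$. Choose a family $(z_g)_{g\in G}$ in which every element of $X^\N$ occurs infinitely often.

Put $wT=X$ and $vT=X^\N$. Let $e_i$ and $e_i^*$ be the $i$-th coordinate inclusion and projection. Let $g$ be the inclusion of the summand of $X$ indexed by $g$. Let $g^*$ send $y$ to $z_g$, and act on $\bigoplus_gX^\N$ as the projection indexed by $g$. Both vertices are singular, so this defines an $L$-module $T$.

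If $t\in X$ has $y$-coordinate $1$, then $g^*t=z_g$ for almost all $g$. Hence $Lt$ contains $vT$, and $Lt=T$. If $0\neq t\in X_{\sigma+1}$ has $y$-coordinate $0$, then some $e_i^*g^*t$ is a nonzero element of $X_\sigma$. By induction every nonzero element of $wT$ generates $T$. Applying the $e_i^*$ gives the same for $vT$, so $T$ is simple.

For $S=V_{[v]}$ we have $\kappa(S,T)=\aleph_0$ and $\gd(T)\le|K|^{\aleph_0}$. But the map in \eqref{extcoker} is the identity of $X^\N$, so $\Ext^1(S,T)=0$.
\end{example}

We turn to exceptional pairs. Until Theorem~\ref{Realization}, assume that $E$ is countable, row-finite and strongly connected, and that some vertex $b$ emits two distinct edges $g$ and $h$. Put $w_0=r(g)$.

The algebra $A$ is the path algebra of the opposite graph. So an $A$-module $M$ is a family of spaces $vM$ with arbitrary linear maps $e^*:s(e)M\to r(e)M$. For a finite dimensional $A$-module $N$, the standard resolution identifies $\Ext^1_A(N,M)$ with the cokernel of
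\[
\partial:\bigoplus_v\Hom_K(vN,vM)\to\bigoplus_e\Hom_K(s(e)N,r(e)M),\qquad(\partial\varphi)_e=e^*\varphi-\varphi e^* .
\]
In particular $\Ext^1_A(N,-)$ commutes with direct limits. The linear functionals on $\Ext^1_A(N,M)$ are the maps $(\xi_e)\mapsto\sum_e\operatorname{tr}(\psi_e\xi_e)$, where the linear maps $\psi_e:r(e)M\to s(e)N$ satisfy
\begin{equation}\label{dual}
\sum_{s(e)=v}\psi_e(e^*m)=\sum_{r(e)=v}e^*\psi_e(m)\qquad(v\in E^0,\ m\in vM).
\end{equation}
Indeed, \eqref{dual} says exactly that the functional vanishes on the image of $\partial$.

\begin{definition}
An $A$-module $M$ is \emph{admissible} if it has no nonzero finite dimensional submodule, and there are a finite dimensional subspace $V=\bigoplus_v vV$ and a finite set $Y\subseteq\bigcup_v vM$ such that:
\begin{itemize}
\item $e^*V\subseteq V+KY$ for all $e$;
\item the family $(\beta^*y)$, indexed by the pairs with $y\in Y\cap s(\beta)M$, is a basis of a complement of $V$.
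\end{itemize}
We call $\beta^*y$ a \emph{node} of \emph{depth} $|\beta|$. Its \emph{children} are the nodes $(\beta e)^*y$. Its \emph{descendants} are the nodes $(\beta\gamma)^*y$, itself included.

A \emph{marking} of $M$ is a finite family of classes in spaces $\Ext^1_A(N,M)$, for pairwise nonisomorphic finite dimensional simple $A$-modules $N$, such that the classes belonging to each $N$ are linearly independent over $\End_A(N)$. A \emph{move} is a homomorphism to an admissible module which takes the marking to a marking.
\end{definition}

We may replace $V$ by $V\oplus KY$ and $Y$ by the set of its children. So $V$ may be assumed to contain any given finite subset of $M$.

\begin{lemma}\label{AddKill}
Let $M$ be a marked admissible module and $N$ a finite dimensional simple $A$-module.
\begin{enumerate}
\item There is an injective move after which one more class belonging to $N$ can be added to the marking.
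\item For each $\xi\in\Ext^1_A(N,M)$, there is an injective move after which $\xi$ lies in the $\End_A(N)$-span of the marked classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $Aw$ is admissible, because $E$ has no sinks. In the standard resolution $0\to P_1\to P_0\to N\to0$, both $P_i$ are finite direct sums of modules $Aw$. The resolution cannot split, so $\Ext^1_A(N,Aw)\neq0$ for some $w$. Use the inclusion $M\to M\oplus Aw$.

(2) We may assume that $\xi$ is not in the span. Let $0\to M\to M'\to N\to0$ represent it. A nonzero finite dimensional submodule of $M'$ would meet $M$ trivially and split the sequence, so there is none. Enlarge $V$ to contain the values of a representative $(\xi_e)$. Then $V\oplus N$ and $Y$ show that $M'$ is admissible. For simple $N'$, the kernel of $\Ext^1_A(N',M)\to\Ext^1_A(N',M')$ is the image of $\Hom_A(N',N)$. This is zero for $N'\not\cong N$, and is $\xi\End_A(N)$ for $N'=N$. So $M\to M'$ is a move which kills $\xi$.
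\end{proof}

\begin{lemma}\label{Generate}
Let $M$ be a marked admissible module, $Z\subseteq M$ a finite dimensional subspace, and $t\in w_0M$. There is a move, injective on $Z$, after which $t\in Az$ for every nonzero $z\in Z$.
\end{lemma}

\begin{proof}
Let $Z_1$ be a nonzero subspace of $Z$. We construct a move $M\to M'$ which is injective on $Z$, an element $a\in A$ and a nonzero functional $\ell$ on $Z_1$, such that $az=\ell(z)t$ in $M'$ for all $z\in Z_1$. The lemma follows by doing this for $Z_1=Z$, then for $\Ker\ell$, and so on.

Enlarge $V$ so that it contains $Z$ and $t$, and so that every class in the $\End_A(N)$-span of the marked classes, for each $N$, has a representative with values in $V$. This is possible because these spans are finite dimensional over $K$.

\emph{The construction.} The annihilator of the finite dimensional module $M/AY$ has finite codimension in $A$. It annihilates no nonzero $z\in M$, because $Az$ is infinite dimensional. So there are a vertex $w$ and $a_0\in wA$ with $0\neq a_0Z_1\subseteq AY$. Let $\beta_i^*y_i$ $(1\le i\le k)$ be the nodes occurring in elements of $a_0Z_1$; thus $r(\beta_i)=w$. Let $\ell(z)$ be the coefficient of $\beta_1^*y_1$ in $a_0z$, and put $d=\max_i|\beta_i|$.

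Using cycles at $b$ which begin with $g$ and with $h$, form an irrational infinite path which starts at $w$ and visits $b$ infinitely often. A sufficiently long initial segment $\gamma$ ending at $b$ has length greater than $d$ and has no period $p$ with $1\le p\le d$. Put $\zeta_i=(\beta_i\gamma)^*y_i$. If $\beta_i\gamma$ were a proper initial segment of $\beta_j\gamma$, then $\gamma$ would have period $|\beta_j|-|\beta_i|$. So $\zeta_j$ is not a descendant of $\zeta_i$ for $i\neq j$.

Say that a node \emph{survives} if it is not a descendant of any $g^*\zeta_i$. Let $M'$ be the direct sum of $V$ and the span of the surviving nodes. Let the $e^*$ act as they do in $M$, except that
\[
g^*\zeta_1=t,\qquad g^*\zeta_i=0\quad(i>1).
\]
The identity of $V\oplus KY$ extends to an $A$-homomorphism $M\to M'$, which sends each node $\beta^*y$ to $\beta^*y$ computed in $M'$. It fixes each $\zeta_i$. Hence $a=(\gamma g)^*a_0$ satisfies $az=\ell(z)t$ in $M'$. Note that every surviving node has a surviving child; for $\zeta_i$ we may take $h^*\zeta_i$.

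\emph{The module $M'$ is admissible.} Fix a depth greater than those of the $\zeta_i$. Take the surviving nodes of that depth as the new $Y$, and add those of smaller depth to $V$. It remains to show that a finite dimensional submodule $X$ of $M'$ is zero. Suppose that some node occurs in an element of $X$. Choose such a node $\nu$ of maximal depth, occurring in $x\in X$, and let $e^*\nu$ be a surviving child. Then $e^*\nu$ occurs in $e^*x$, which contradicts maximality. So $X\subseteq V$. Then $X$ is also a submodule of $M$, and $X=0$.

\emph{The marking is preserved.} By the choice of $V$, it suffices to show that each solution $(\psi_e)$ of \eqref{dual} on $M$ agrees on $V\oplus KY$ with a solution $(\psi'_e)$ on $M'$. Put $\psi'_e=\psi_e$ on $V\oplus KY$. Then \eqref{dual} holds for $m\in V$. We continue by induction on the depth. Suppose that all the values at a surviving node $\nu\in vM'$ have been defined, and choose a surviving child $f^*\nu$. Set all the values at the surviving children of $\nu$ equal to zero, except for $\psi'_f(f^*\nu)\in vN$. This is the only term of \eqref{dual} for $m=\nu$ which has not yet been defined, and we choose it so that the equation holds.
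\end{proof}

\begin{theorem}\label{Realization}
Let $E$ be any graph. Let $\Gamma$ be a strongly connected component of $E$ which is countable, contains an edge, and is not a single cycle. Let $(S_j)$ be a finite or countable family of pairwise nonisomorphic simple modules of Type (2) whose cores are supported in $\Gamma$. Let $0\le n_j\le\aleph_0$ be arbitrary. Then there is a simple module $T$ such that, for all $j$,
\[
U(T)=U(S_j)\qquad\text{and}\qquad\dim_{\End(S_j)}\Ext^1(S_j,T)=n_j .
\]
\end{theorem}

\begin{proof}
We first reduce to the situation of the lemmas. Let $E'$ be the full subgraph on the vertices which connect to $\Gamma$. Sending the other vertices and edges to zero defines a surjection $L\to L_K(E')$. Each $S_j$ is an $L_K(E')$-module, because $U(S_j)=(E')^0$ and $S_j=(S_j)_\fin$. No edge of $E'$ leaves $\Gamma$, so $L_K(\Gamma)$ is the corner $\bigoplus_{v,w\in\Gamma^0}vL_K(E')w$. Hence $M\mapsto\bigoplus_{v\in\Gamma^0}vM$ gives a bijection from the isomorphism classes of simple $L_K(E')$-modules not annihilated by $\Gamma^0$ to those of simple $L_K(\Gamma)$-modules. All such $M$ have $U(M)=(E')^0$. This passage changes neither the cores of the $S_j$ nor the operators $\Theta$. By Proposition~\ref{CoreProp} we may therefore assume that $E=\Gamma$.

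Next, the Leavitt path algebra of a countable graph is Morita equivalent to that of its desingularization \cite[Section 5]{AAP2}. In that graph the edges leaving an infinite emitter are redistributed along an infinite tail. The desingularization of $\Gamma$ is countable, row-finite, strongly connected and not a cycle. Type (2) is a Morita invariant notion by Theorem~\ref{Types}. So we may assume that the lemmas apply to $E$.

Let $N_j$ be the core of $S_j$. For $v\in E^0$, let $K_v$ be the one dimensional $A$-module at $v$ on which every $e^*$ acts as zero. The $N_j$ and the $K_v$ form a countable family $\mathcal N$ of pairwise nonisomorphic simple $A$-modules. Put $n(N_j)=n_j$ and $n(K_v)=0$.

We construct a sequence of moves $M_0\to M_1\to\cdots$, starting from $M_0=Aw_0$ with the empty marking. Each move performs one of the following tasks.
\begin{itemize}
\item Add a marked class for $N$, by Lemma~\ref{AddKill}(1). There are $n(N)$ such tasks for each $N\in\mathcal N$.
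\item Apply Lemma~\ref{AddKill}(2) to the image of $\xi$. There is one such task for each $k$, each $N\in\mathcal N$, and each $\xi$ in a $K$-basis of $\Ext^1_A(N,M_k)$.
\item Apply Lemma~\ref{Generate} to the images of $Z$ and $t$. There is one such task for each $k$, each $t$ in a basis of $w_0M_k$, and each $Z$ in an increasing sequence of finite dimensional subspaces with union $M_k$. We take every $Z$ to contain the image of $w_0\in M_0$.
\end{itemize}
Each $M_k$ creates countably many tasks. So we can arrange that every task is performed at some stage after it is created. Let $T=\varinjlim M_k$. The image of $w_0\in M_0$ is never killed, so $T\neq0$. For each $N\in\mathcal N$, the $n(N)$ marked classes form an $\End_A(N)$-basis of $\Ext^1_A(N,T)$.

The map $vT\to\bigoplus_{s(e)=v}r(e)T$ given by the $e^*$ is injective, since this holds in every $M_k$. Its cokernel is $\Ext^1_A(K_v,T)=0$. The inverses of these maps define actions of the edges, making $T$ an $L$-module. By the tasks of the third kind, $Az\supseteq w_0T$ for every nonzero $z\in T$. If $\beta$ is a path from $w_0$ to $v$, then $vT=\beta^*\beta T\subseteq\beta^*w_0T$. Hence $T$ is simple.

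Finally, the bijection $(\xi_e)\mapsto\sum_e e\xi_e$ carries $\partial\varphi$ to $(1-\Theta)\varphi$. So $\Ext^1_L(S_j,T)\cong\Ext^1_A(N_j,T)$, and the result follows because $\End(S_j)=\End_A(N_j)$.
\end{proof}

In a row-countable graph every strongly connected component is countable, and every exceptional pair has $\chi(S,T)=\aleph_0$. For such graphs, then, the dimension of $\Ext^1(S,T)$ over $\End(S)$ takes every value which Theorem~\ref{Type2} leaves open.

\begin{example}
Let $E$ have one vertex and two loops $e$ and $f$, and let $S$ and $T$ be simple. If $S$ is not finitely presented, then $\dim\Ext^1(S,T)=|K|^{\aleph_0}$ for every $T$. If $S$ is finitely presented and $T$ is finitely presented or graded, the dimension is $\aleph_0$.

On the other hand, for each integer $n\ge0$ there is a simple module $T$ with $\dim\Ext^1(V_{[e^\infty]},T)=n$. The case $n=0$ shows that the nonvanishing criterion of \cite[Theorem 3.10]{AMT} does not extend to all simple $T$. If $K$ is countable, there are only countably many finitely presented simple modules up to isomorphism. In that case every function from their isomorphism classes to $\{0,1,2,\dots,\aleph_0\}$ has the form $S\mapsto\dim_{\End(S)}\Ext^1(S,T)$ for some simple module $T$.
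\end{example}

\end{document}
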